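\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uC}{\underline{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\cs}{\mathit{cs}}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of the involutive instanton $r_s$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfieri, Dai, Mallick and Taniguchi used the Chern-Simons filtration to attach numbers $r_s(Y,\tau)$ to a homology sphere with an involution. They proved that these are monotone under equivariant negative-definite cobordisms, with a strict inequality in the simply connected case. We give a shorter proof. Once each perturbed Chern-Simons value is rounded to the nearest unperturbed critical value, their invariant is computed by a minimum over finitely many chains in a single Floer complex. Invariance, positivity and both inequalities then follow from one energy lemma and one chain homotopy.
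\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A symmetry $\tau$ of a homology sphere $Y$ need not extend smoothly over a given $4$-manifold with boundary $Y$. Akbulut's cork \cite{Ak91} shows that this can happen even when the $4$-manifold is contractible, and Floer theory can sometimes rule out an extension over every homology ball at once \cite{LRS, DHM}. Refining work of Nozaki-Sato-Taniguchi \cite{NST}, Alfieri-Dai-Mallick-Taniguchi \cite{ADMT} introduced an instanton-theoretic obstruction which applies to definite manifolds and is sensitive to the fundamental group. It has since been used to find further strong corks \cite{Mu} and has been adapted to strongly invertible knots \cite{DMT}. The purpose of this paper is to simplify the proof of the theorem on which the obstruction rests.

\subsection{Statement of results}\label{sec:1.1}

We prove \cite[Theorem 1.1]{ADMT} in the following form.

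\begin{thm}\label{thm:main}
To each oriented integer homology $3$-sphere $Y$ with an orientation-preserving diffeomorphism $\tau$, one can assign numbers
\[
r_s(Y,\tau)\in(0,\infty],\qquad s\in[-\infty,0],
\]
which depend only on the oriented diffeomorphism type of the pair and have the following properties.
\begin{enumerate}
\item If $(W,\wt\tau)$ is an equivariant negative-definite cobordism from $(Y,\tau)$ to $(Y',\tau')$ and $H_1(W,\Z_2)=0$, then $r_s(Y,\tau)\le r_s(Y',\tau')$.
\item This inequality is strict when $r_s(Y,\tau)<\infty$ and $W$ is simply connected. In place of simple connectivity, it suffices that no representation $\pi_1(W)\to SU(2)$ is nontrivial on both $\pi_1(Y)$ and $\pi_1(Y')$.
\item If $\tau$ is an involution, then $r_s(Y,\tau)$ is the invariant defined in \cite{ADMT}.
\end{enumerate}
\end{thm}

\noindent
The third assertion matters, since the constant $\infty$ satisfies the first two. Our proof uses no result of \cite{ADMT}. Like the original, it takes as given the nonequivariant foundations of instanton Floer theory, which we recall in Section~\ref{sec:4.1}.

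\subsubsection{Comparison with the original proof}
A Floer complex requires a perturbation of the Chern-Simons functional, and cobordism maps respect the resulting filtration only up to a small error. In \cite{ADMT}, and again in \cite{DMT}, this is handled by the enriched complexes of Daemi-Scaduto \cite{DS}. One keeps an infinite sequence of complexes, comparison maps between all of its terms, and several families of homotopies whose errors tend to zero. The invariant is read off from truncations of these complexes, which must be shown to stabilize. The strict inequality is a separate argument, which extracts subsequences of almost optimal chains and splits into three cases \cite[Lemma 6.1]{ADMT}.

We remove the error at the outset. The \emph{level} of a generator is defined to be the critical value of the \emph{unperturbed} functional nearest to its perturbed value. These critical values form a discrete set, so for small perturbations an instanton can never raise the level. Moreover, it can preserve the level only if the cobordism carries a flat connection of a matching type (Lemma~\ref{lem:energy}). We may therefore work in one complex and set
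\[
r_s(Y,\tau)=-\min\big\{\,\ell(dz,\ z+Tz+dh)\ \big|\ z\in\theta+C_{-3},\ h\in C_{-2},\ \ell(z,h)\le -s\,\big\}.
\]
Here $C$ is the irreducible complex over $\Z_2$, $\theta$ is the trivial connection, $T$ is the action of $\tau$, and $\ell$ is the level. Both inequalities are proved by pushing forward a pair $(z,h)$ which attains the minimum, and independence of choices is the case of a product cobordism. We need neither a homotopy $T^2\simeq\mathrm{id}$ nor any compatibility among continuation maps.

\subsubsection{Relation to earlier work}
Several ingredients are borrowed. That perturbed critical values cluster near unperturbed ones underlies the filtered groups of Fintushel-Stern \cite{FS92} and \cite{NST}, and is an axiom for enriched complexes. Kronheimer-Mrowka \cite{KM14} also obtain filtrations by comparison with unperturbed critical points. The principle that a simply connected cobordism strictly lowers the filtration appears in work of Daemi \cite{Da20} and in \cite{NST}, and is applied to families of metrics in \cite{DLME}. The expression $(dz,\,z+Tz+dh)$ is the differential in the mapping cone of $1+T$, as in Hendricks-Manolescu \cite{HM}, and its transformation rule occurs inside the proof of \cite[Lemma 6.1]{ADMT}. Our contribution is to round the filtration before doing any algebra, so that this rule yields the whole theorem directly.

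\medskip
\noindent
\textbf{Organization.} Section~\ref{sec:2} fixes conventions and Section~\ref{sec:3} contains the algebra. In Section~\ref{sec:4} we prove the energy lemma and construct the homotopy. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:5}.

\section{Background and definitions}\label{sec:2}

A \emph{pair} $(Y,\tau)$ is an oriented integer homology $3$-sphere with an orientation-preserving diffeomorphism. An \emph{equivariant cobordism} $(W,\wt\tau)$ from $(Y,\tau)$ to $(Y',\tau')$ is a compact, connected, oriented $4$-manifold with $\partial W=-Y\sqcup Y'$, together with a diffeomorphism $\wt\tau$ of $W$ extending $\tau\sqcup\tau'$.

From now on, every cobordism is negative definite (possibly with $b_2=0$) and has $H_1(W,\Z_2)=0$. Thus $b_1(W)=b^+(W)=0$ and $H_1(W,\Z)$ has odd order. We write
\[
W^*=\big((-\infty,0]\times Y\big)\cup W\cup\big([1,\infty)\times Y'\big)
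\]
and extend the first coordinate on the ends to a smooth function $t\colon W^*\to\R$ with $t^{-1}[0,1]=W$. After an isotopy rel boundary, $\wt\tau$ is a product on collars of $\partial W$, and so extends to $W^*$.

\section{Algebraic preliminaries}\label{sec:3}

\begin{defn}\label{def:complex}
A \emph{based complex} is a $\Z$-graded chain complex $(\uC,d)$ over $\Z_2$ with a homogeneous basis of \emph{generators}, finitely many in each degree, each having a \emph{level} $\ell(a)\in\R$. One generator $\theta$, of degree $-3$ and level $0$, is distinguished. The others span a subspace $C$, and we require $d\uC\subseteq C$. A \emph{local map} $\lambda\colon\uC\to\uC'$ is a degree-preserving chain map with $\lambda(C)\subseteq C'$ and $\lambda\theta\in\theta+C'$.
\end{defn}

The level of a chain, or of a pair of chains, is the largest level of a generator occurring in it. We put $\ell(0)=-\infty$.

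\begin{defn}\label{def:rs}
Let $T\colon\uC\to\uC$ be a local map and let $s\in[-\infty,0]$. An \emph{$s$-candidate} is a pair $(z,h)\in(\theta+C_{-3})\times C_{-2}$ with $\ell(z,h)\le -s$. Its \emph{defect} is
\[
\partial(z,h)=(dz,\ z+Tz+dh)\in C_{-4}\times C_{-3}.
\]
Define
\[
r_s(\uC,T)=-\min\{\ell(\partial(z,h))\mid (z,h)\text{ is an $s$-candidate}\}\in\R\cup\{\infty\}.
\]
\end{defn}

There are finitely many $s$-candidates and $(\theta,0)$ is always one of them, so the minimum exists. Note that $\theta$ never occurs in a defect, since it cancels in $z+Tz$.

\begin{lem}\label{lem:algebra}
Let $(\uC,T)$ and $(\uC',T')$ be as above. Suppose that $\lambda\colon\uC\to\uC'$ is a local map and $H\colon\uC\to C'$ is a linear map of degree one with
\[
\lambda T+T'\lambda=dH+Hd.
\]
If neither $\lambda$ nor $H$ raises levels, then $r_s(\uC,T)\le r_s(\uC',T')$. If in addition both maps strictly lower the level of every generator of $C$, and $r_s(\uC,T)<\infty$, then the inequality is strict.
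\end{lem}

\begin{proof}
Choose an $s$-candidate $(z,h)$ whose defect $(u,w)$ has minimal level. Then $(\lambda z,\ \lambda h+Hz)$ is an $s$-candidate for $\uC'$. Since $T'\lambda z+dHz=\lambda Tz+Hdz$, its defect is
\[
(\lambda u,\ \lambda w+Hu).
\]
This has level at most $\ell(u,w)$. Under the additional hypotheses, $(u,w)$ is a nonzero pair of chains in $C$, so the level is strictly smaller.
\end{proof}

\section{The analytic construction}\label{sec:4}

\subsection{Instanton Floer theory}\label{sec:4.1}

We first collect the standard material that we use. None of it involves $\tau$.

\subsubsection{The chain complex}
We work on the product $SU(2)$-bundle and identify connections on $Y$ which differ by a gauge transformation of degree zero. The functional
\[
\cs(a)=-\frac1{8\pi^2}\int_Y\tr\Big(a\wedge da+\frac23a\wedge a\wedge a\Big)
\]
is then real-valued; the sign makes it decrease along instantons on $\R\times Y$. Its set of critical values $\Lambda_Y$ is a finite union of cosets of $\Z$. The product connection has lifts $\theta_k$ with $\cs(\theta_k)=k\in\Z$. We call these \emph{trivial} and write $\theta=\theta_0$.

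Fix a metric $g$ on $Y$. A holonomy perturbation is a gauge-invariant function $f$ on connections, and the critical points of $\cs+f$ are the solutions of an equation $F_a+V_f(a)=0$. We measure $f$ in the usual Banach norm \cite[Section 3.2]{KM11}, scaled to bound $|f|$, the pointwise norm of $V_f$, and the $L^2$-Lipschitz constant of $V_f$. Pulled-back perturbations are measured in the pulled-back norm. The \emph{flow equation} of $(g,f)$ on $\R\times Y$ is $(F_A+V_f(A))^+=0$, with $V_f$ applied slice by slice. Its solutions satisfy
\begin{equation}\label{eq:flow}
(\cs+f)(A|_{t=t_0})-(\cs+f)(A|_{t=t_1})=\frac1{8\pi^2}\,\|F_A+V_f(A)\|^2_{L^2([t_0,t_1]\times Y)}.
\end{equation}

We always take $f$ to be \emph{admissible}: it vanishes near the trivial connection, all nontrivial critical points are irreducible and nondegenerate, and the trajectory spaces of index less than $8$ are regular. Arbitrarily small admissible perturbations exist; see \cite{Fl88}, \cite[Chapter 5]{Do02} and \cite[Section 2.1]{Da20}. The critical points carry a $\Z$-grading, with finitely many in each degree, such that $\deg\theta_k=8k-3$ and the moduli space $M(a,b)$ of solutions from $a$ to $b$ has expected dimension
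\begin{equation}\label{eq:dim}
\deg a-\deg b\quad\text{if $b$ is irreducible},\qquad \deg a-\deg b-3\quad\text{if $b$ is trivial}.
\end{equation}
Let $C$ be the $\Z_2$-span of the irreducible critical points and let $\uC=C\oplus\Z_2\theta$. The differential is $da=\sum_b\#(M(a,b)/\R)\,b$, summed over irreducible $b$ with $\deg b=\deg a-1$ \cite[Section 7.1]{Do02}.

\subsubsection{Cobordism maps}
An \emph{equation} on $W^*$ from $(g,f)$ to $(g',f')$ is a perturbed ASD equation
\[
(F_A+P(A))^+=0,
\]
given by a metric and a holonomy perturbation $P$, which agrees with the two flow equations outside a compact set. Since $b_1(W)=b^+(W)=0$, its moduli spaces $M(a,b)$ also have expected dimension \eqref{eq:dim}. We call the equation \emph{regular} if:
\begin{itemize}
\item $M(a,b)$ is cut out transversely whenever $a$ or $b$ is irreducible and the expected dimension is at most one;
\item $M(\theta_j,\theta_k)$ is empty for $j<k$; and,
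\item $M(\theta,\theta)$ consists of the product connection and finitely many connections with stabilizer $U(1)$, all of which have $H^1_A=0$ in their deformation complexes.
\end{itemize}
We call it \emph{$\epsilon$-small} if $|P(A)|\le\epsilon$ pointwise for all $A$ and the following holds. There is a set $J\supseteq[0,1]$, a union of at most two compact intervals of total length at most $8$, such that on each component of the complement of $N=t^{-1}(J)$ the equation is a flow equation with a perturbation of norm at most $\epsilon$.

\begin{thm}[{\cite[Section 2]{Do87}, \cite[Chapters 5 and 7]{Do02}, \cite[Section 2.2]{Da20}}]\label{thm:standard}
Fix $\epsilon>0$ and a metric on $W^*$ which is a product on the ends. Any sufficiently small admissible $f$ and $f'$ extend to a regular $\epsilon$-small equation with this metric and with $N=W$. A regular equation defines a chain map $\lambda\colon\uC\to\uC'$ by
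\[
\lambda a=\sum_b\#M(a,b)\,b\quad(a\text{ irreducible}),\qquad \lambda\theta=\theta+\sum_b\#M(\theta,b)\,b,
\]
where $b$ runs over the irreducible generators of the appropriate degree.
\end{thm}

In the references the coefficient of $\theta$ in $\lambda\theta$ is $|H_1(W,\Z)|$, which is odd for us. The chain map relation is an identity among integer counts, and we have reduced it modulo two.

\subsubsection{Compactness}
We use the usual compactness and gluing theorems for broken instantons \cite[Chapters 4 and 5]{Do02}, and the following two consequences of Uhlenbeck's theorems \cite{Uh82}.
\begin{itemize}
\item[(U1)] If $f_n\to0$ and $a_n$ is an irreducible critical point of $\cs+f_n$, then a subsequence of the $a_n$ converges modulo gauge, in $L^p_1$ for $p>4$, to a \emph{nontrivial} flat connection.
\item[(U2)] Suppose that $\|F_{A_n}\|_{L^2}\to0$ and $\|F^+_{A_n}\|_{L^\infty}\to0$ on a neighborhood of a compact domain in a $4$-manifold, with respect to metrics in a $C^\infty$-compact set. Then on that domain a subsequence of the $A_n$ converges uniformly, modulo gauge, to a flat connection.
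\end{itemize}
In (U1) the limit is nontrivial by the implicit function theorem, since $\theta$ is nondegenerate and is a critical point of every $\cs+f_n$. In (U2), small curvature gives Coulomb gauges on balls, in which the bound on $F^+$ gives $L^p_1$ bounds for $p>4$; weak compactness then applies.

\subsection{The rounded filtration}\label{sec:4.2}

By (U1), the distance from the critical values of $\cs+f$ to the discrete set $\Lambda_Y$ tends to zero uniformly as $f\to0$. The following therefore makes sense for small $f$.

\begin{defn}\label{def:level}
The \emph{level} $\ell(a)$ of a critical point $a$ of $\cs+f$ is the element of $\Lambda_Y$ nearest to $(\cs+f)(a)$.
\end{defn}

Thus $\ell(\theta_k)=k$, and $\uC$ is a based complex. Call a family of metrics on $W^*$ \emph{bounded} if its members are uniformly equivalent to one cylindrical-end metric, have uniformly bounded derivatives of each order with respect to it, and each agree with it outside some compact set.

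\begin{lem}[Energy lemma]\label{lem:energy}
Given a bounded family of metrics on $W^*$, there is an $\epsilon>0$ with the following property. If an $\epsilon$-small equation with metric in this family has a solution from $a$ to $b$, then:
\begin{enumerate}
\item $\ell(b)\le\ell(a)$; and,
\item if $\ell(b)=\ell(a)$, then $W$ carries a flat connection which is trivial on $Y$ exactly when $a$ is trivial, and trivial on $Y'$ exactly when $b$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be such a solution. By Stokes' theorem, $\cs$ decreases across each component of $N$ by $(\|F_A\|^2-2\|F_A^+\|^2)/8\pi^2$, with $L^2$-norms taken over that component. On the rest of $W^*$ we have \eqref{eq:flow}. Now $|F_A^+|\le\epsilon$, the volume of $N$ is bounded, and the perturbations of $\cs$ contribute at most $\epsilon$ at each of the at most four components of $\partial N$. Adding up gives
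\begin{equation}\label{eq:energy}
8\pi^2\big((\cs+f)(a)-(\cs+f')(b)\big)=\|F_A\|^2_{L^2(N)}+\|F_A+P(A)\|^2_{L^2(W^*\setminus N)}+O(\epsilon),
\end{equation}
with a constant depending only on the family of metrics.

Suppose the lemma is false, and take counterexamples $A_n$ from $a_n$ to $b_n$ with $\epsilon_n\to0$. Then $\ell(a_n)-\ell(b_n)\le0$, while the left side of \eqref{eq:energy} is $8\pi^2(\ell(a_n)-\ell(b_n))+o(1)$. Hence both norms in \eqref{eq:energy} tend to zero, and so does $\ell(a_n)-\ell(b_n)$. This difference lies in a finite union of cosets of $\Z$, so it vanishes for large $n$. It remains to contradict the failure of (2).

Since $|P_n|\le\epsilon_n$, the $L^2$-norm of $F_{A_n}$ tends to zero uniformly on sets of bounded volume. By (U2), we may assume that $A_n|_W$ converges uniformly, modulo gauge, to a flat connection $A_\infty$. We claim that $A_\infty$ satisfies (2) for large $n$.

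For a connection $c$ on $Y$, set
\[
m(c)=\inf_u\|u^*c-\theta\|_{C^0},
\]
where $u$ ranges over all gauge transformations. This function is gauge invariant and continuous under uniform convergence. The trivial representation of $\pi_1(Y)$ is isolated, because $H^1(Y,\R)=0$. Considering holonomies around generators of $\pi_1(Y)$, we find $\delta>0$ such that $m\ge2\delta$ at every nontrivial flat connection.

For large $n$, no slice $A_n|_{\{t\}\times Y}$ with $t\le0$ has $m=\delta$. Otherwise, applying (U2) to bands of fixed width around such slices would give a flat connection with $m=\delta$. So, by continuity in $t$, the function $m$ stays on one side of $\delta$ along the whole incoming end. As $t\to-\infty$ it tends to $m(a_n)$. This is zero if $a_n$ is trivial, and by (U1) it exceeds $\delta$ for large $n$ if $a_n$ is irreducible. At $t=0$ its value tends to $m(A_\infty|_Y)$, which is zero if $A_\infty|_Y$ is trivial and at least $2\delta$ otherwise. Thus, for large $n$, the connection $A_\infty|_Y$ is trivial exactly when $a_n$ is. The same argument applies on the outgoing end, which proves the claim.
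\end{proof}

\subsection{The action of $\tau$ and equivariant cobordisms}\label{sec:4.3}

Fix a smooth function $\beta\colon\R\to[0,1]$ equal to $0$ for $t\le1/3$ and to $1$ for $t\ge2/3$.

\begin{defn}\label{def:data}
A set of \emph{$\epsilon$-data} for $(Y,\tau)$ with metric $g$ consists of an admissible $f$ and a regular $\epsilon$-small equation $E_\tau$ on $\R\times Y$ from $(g,f)$ to $\tau^*(g,f)$, with $N=[0,1]\times Y$ and with metric $dt^2+(1-\beta)g+\beta\,\tau^*g$. Pullback by $\tau$ identifies the complexes of $(g,f)$ and $\tau^*(g,f)$, preserving degrees and levels. Under this identification, the cobordism map of $E_\tau$ is a local map
\[
T\colon\uC\to\uC.
\]
\end{defn}

By Theorem~\ref{thm:standard}, such data exist for every $g$ and every $\epsilon>0$.

\begin{lem}\label{lem:homotopy}
Let $(W,\wt\tau)$ be an equivariant cobordism from $(Y,\tau)$ to $(Y',\tau')$, and fix metrics $g$ and $g'$. There is an $\epsilon>0$ such that, for any $\epsilon$-data on the two pairs with these metrics, there are a local map $\lambda\colon\uC\to\uC'$ and a map $H\colon\uC\to C'$ of degree one satisfying
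\[
\lambda T+T'\lambda=dH+Hd.
\]
Neither map raises levels. If no flat $SU(2)$-connection on $W$ is nontrivial on both boundary components, then both maps strictly lower the level of every generator of $C$.
\end{lem}

\begin{proof}
Fix a metric on $W^*$ extending the product metrics of $g$ and $g'$. Let $E$ be a regular equation given by Theorem~\ref{thm:standard}, and let $\lambda$ be its cobordism map. We slide the twist from one end of $W^*$ to the other, by defining equations $E_v$ from $(g,f)$ to $(\tau')^*(g',f')$ as follows.
\begin{itemize}
\item For $v\le-2$, use the translate of $E_\tau$ by $v$ on $\{t\le v+1\}$, and $\wt\tau^*E$ on $\{t\ge v+1\}$.
\item For $v\ge2$, use $E$ on $\{t\le v\}$, and the translate of $E_{\tau'}$ by $v$ on $\{t\ge v\}$.
\item For $|v|\le2$, interpolate linearly between the metrics and perturbations of $E_{-2}$ and $E_2$. These two equations agree outside $\{-2\le t\le3\}$.
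\end{itemize}
Each $E_v$ is a flow equation outside $N_v=t^{-1}([-2,3]\cup[v-1,v+2])$. The metrics form a bounded family which does not depend on the perturbations, and the perturbations are small uniformly in $v$. So if $\epsilon$ is small enough, we can choose $E$ so that Lemma~\ref{lem:energy} applies to $E$, to every $E_v$, and to any sufficiently small further perturbation of $E_v$ supported in $N_v$.

What follows is the usual proof of the composition law (compare \cite[Section 2]{Da20}), which we spell out to account for $\theta$. Call $\deg c-\deg c'$ the \emph{drop} of a solution from $c$ to $c'$. In a broken limit the drops of the pieces add up to the original drop, with each bubble counting as $8$. By \eqref{eq:flow}, \eqref{eq:dim} and regularity:
\begin{itemize}
\item[(i)] A nonconstant trajectory has drop at least $1$, and at least $4$ if it ends at a trivial connection.
\item[(ii)] A solution of a regular equation has drop at least $0$. If it has drop $0$ and ends at $\theta$, then it starts at $\theta$.
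\end{itemize}

\smallskip
\noindent\emph{Large $|v|$.} Let $a$ be a generator of $\uC$ and $b$ an irreducible generator of $\uC'$ of the same degree. As $v\to\pm\infty$, the equation $E_v$ breaks into two regular equations. By (i) and (ii), solutions from $a$ to $b$ converge, along subsequences, to pairs $(A_1,A_2)$ of solutions of drop zero. If $A_1$ and $A_2$ meet at an irreducible, they glue to a unique solution. Otherwise $a=\theta$ and $A_1\in M(\theta,\theta)$. If $A_1$ is the product connection, it is unobstructed, its stabilizer absorbs the gluing parameter, and again there is a unique glued solution. If $A_1$ has stabilizer $U(1)$, then $H^2_{A_1}\cong\mathbb C$, since its index is $-3$. The glued solutions are then the zeros of a section of
\[
SO(3)\times_{SO(2)}H^2_{A_1}\longrightarrow SO(3)/SO(2)=S^2;
\]
see \cite[Section 2]{Do87} and \cite[Section 2.2]{Da20}. This bundle has Euler number $\pm2$, so it contributes nothing modulo two. Hence for large $L$, after any sufficiently small generic perturbation, the counts of solutions of $E_{-L}$ and $E_L$ from $a$ to $b$ are the coefficients of $b$ in $\lambda Ta$ and $T'\lambda a$, respectively. Here we use that pullback by $\wt\tau$ identifies the solutions of $E$ and $\wt\tau^*E$. Up to gauge there are finitely many pairs $(a,b)$, so one $L$ serves for all of them.

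\smallskip
\noindent\emph{The interval $|v|\le L$.} Add a small generic perturbation supported in $N_v$, so that the parametrized moduli spaces $\mathbf M(a,b)=\bigcup_{|v|\le L}M_{E_v}(a,b)$ of dimension at most one are transverse whenever $a$ or $b$ is irreducible. Then:
\begin{itemize}
\item[(iii)] A solution of $E_v$ has drop at least $-1$, and at least $0$ if it ends at a trivial connection.
\end{itemize}
This follows from \eqref{eq:dim} if one limit is irreducible, and from Lemma~\ref{lem:energy}(1) if both are trivial. By (i) and (iii), $\mathbf M(a,b)$ is finite when $b$ is irreducible and $\deg b=\deg a+1$. Summing over such $b$, define
\[
Ha=\sum_b\#\mathbf M(a,b)\,b.
\]
When $b$ is irreducible and $\deg b=\deg a$, the space $\mathbf M(a,b)$ is a $1$-manifold with boundary at $v=\pm L$. By (i) and (iii), each of its ends consists of a trajectory of drop $1$ and a solution of drop $-1$, in either order, meeting at an irreducible. Counting ends and boundary points shows that $b$ has the same coefficient in $(\lambda T+T'\lambda)a$ as in $(dH+Hd)a$. Neither expression contains $\theta$, because $\lambda T$ and $T'\lambda$ are both local. This proves the identity.

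\smallskip
\noindent\emph{Levels.} If an irreducible $b$ occurs in $\lambda a$ or $Ha$, then $E$ or some $E_v$ has a solution from $a$ to $b$. The claims about levels are therefore the two parts of Lemma~\ref{lem:energy}.
\end{proof}

\section{Properties of $r_s(Y,\tau)$}\label{sec:5}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:5.1}

We first construct the invariant and prove (1) and (2).

\begin{proof}[Construction and proof of Theorem~\ref{thm:main} (1), (2)]
Let $(W,\wt\tau)$ be an equivariant cobordism and fix metrics on its boundary. Lemmas~\ref{lem:algebra} and \ref{lem:homotopy} give an $\epsilon>0$ such that
\begin{equation}\label{eq:main}
r_s(\uC,T)\le r_s(\uC',T')
\end{equation}
for all $s$ and all $\epsilon$-data on the two pairs. The inequality is strict if the left side is finite and $W$ satisfies the hypothesis of (2).

Apply this to $([0,1]\times Y,\ \mathrm{id}\times\tau)$, in both directions. Taking the same metric $g$ at both ends shows that $r_s(\uC,T)$ has the same value for all $\epsilon$-data with metric $g$, once $\epsilon$ is small. Taking two different metrics shows that this value does not depend on $g$. We define $r_s(Y,\tau)$ to be this value. It is a diffeomorphism invariant, since data can be pulled back. Assertions (1) and (2) are now \eqref{eq:main}.

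It remains to check that $r_s(Y,\tau)>0$. The candidate $(\theta,0)$ has defect $(d\theta,\ \theta+T\theta)$. Each generator $b$ occurring in it is irreducible, and either the flow equation or $E_\tau$ has a solution from $\theta$ to $b$. No flat connection on $[0,1]\times Y$ is trivial at one end and nontrivial at the other. So for small $\epsilon$, Lemma~\ref{lem:energy} gives $\ell(b)<\ell(\theta)=0$, as required.
\end{proof}

\subsection{Agreement with the original invariant}\label{sec:5.2}

Let $\tau$ be an involution. We recall the definition in \cite[Definition 4.22 and Section 5.3]{ADMT}. One takes a $\tau$-invariant metric and a sequence of data, as in Definition~\ref{def:data}, whose perturbations tend to zero. This gives complexes $\uC^{i}$ with maps $T^i$. (The complexes of \cite{ADMT} also contain the $\theta_k$ with $k\ne0$, which do not affect degrees $-4$, $-3$ and $-2$.) Given $r<0<-s$ outside $\Lambda_Y$, one takes $i$ large and forms the subquotient of $\uC^i$ spanned by the generators with
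\begin{equation}\label{eq:window}
r<(\cs+f_i)(a)\le -s.
\end{equation}
The invariant is minus the infimum of those $r$ for which this subquotient contains a cycle, with $\theta$-coefficient one, whose homology class is fixed by $T^i$. When $-s\in\Lambda_Y$, it is defined as the limit of its values at $s'$ as $s'$ increases to $s$.

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)]
Fix $r<0<-s$ outside $\Lambda_Y$. For large $i$, rounding moves no critical value across $r$ or $-s$, so \eqref{eq:window} is equivalent to $r<\ell(a)\le-s$. A cycle of the required kind may be taken homogeneous. It is then represented by a chain $z\in\theta+C_{-3}$ with $\ell(z)\le-s$ and $\ell(dz)\le r$. Its class is fixed precisely when $\ell(z+T^iz+dh)\le r$ for some $h\in C_{-2}$ with $\ell(h)\le-s$.

Thus such a cycle exists if and only if some $s$-candidate has a defect of level at most $r$, that is, if and only if $r\ge-r_s(Y,\tau)$. Since $r_s(Y,\tau)>0$ and $\Lambda_Y$ is discrete, the infimum of these $r$ is $-r_s(Y,\tau)$. The two definitions therefore agree when $-s\notin\Lambda_Y$, which includes $s=-\infty$.

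Finally, all levels lie in $\Lambda_Y$, so increasing $-s$ slightly does not change the set of $s$-candidates. Hence the definitions also agree when $-s\in\Lambda_Y$.
\end{proof}

\begin{rem}
Two further properties established in \cite[Section 6.1]{ADMT} can be read off from Definition~\ref{def:rs}: the invariant is nonincreasing in $s$, and its finite values lie in $-\Lambda_Y$.
\end{rem}

\end{document}
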